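\documentclass[11pt]{amsart}
\usepackage{amsfonts, amssymb, amsmath, amsthm, hyperref, enumerate}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{propo}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{obs}{Remark}

\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[A short proof of mixed inequalities]{A short proof of mixed inequalities for generalized maximal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of mixed weak type estimates for the maximal operator $M_\Phi$ when $u\in A_1$ and $v^r\in A_\infty$. It relies on the Vitali covering lemma and needs no dyadic grids, Calder\'on-Zygmund decompositions or principal cubes. We obtain the inequality
\[uv^r\left(\left\{x\in \mathbb{R}^n: \frac{M_\Phi(fv)(x)}{M_\Phi v(x)}>t\right\}\right)\leq C\int_{\mathbb{R}^n}\Phi\left(\frac{|f|}{t}\right)uv^r,\]
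stated by Berra, and its stronger form with $v$ in the denominator, for every function in his class that satisfies $\Phi(z^2)\leq Cz^r\Phi(z)$ for $z\geq 1$. This includes the functions $z^r(1+\log^+z)^\delta$.

We also show that this condition is necessary and that some members of the class violate it, so the original statement is false in its full generality. For the whole class our argument gives an estimate which implies the one in Berra's corrigendum.
\end{abstract}

\maketitle

\section*{Introduction}

Let $M$ be the Hardy-Littlewood maximal operator. In \cite{Sawyer}, Sawyer established the mixed inequality
\begin{equation}\label{eq: Sawyer}
uv\left(\left\{x: \frac{M(fv)(x)}{v(x)}>t\right\}\right)\leq \frac{C}{t}\int |f|uv
\end{equation}
on the real line, for $u,v\in A_1$. Cruz-Uribe, Martell and P\'erez \cite{CMP} extended it to $\mathbb{R}^n$ and conjectured that $u\in A_1$ and $v\in A_\infty$ should suffice. Li, Ombrosi and P\'erez \cite{LOP} confirmed the conjecture. The difficulty is that $uv$ may fail to be locally integrable, and their proof meets it with two nested Calder\'on-Zygmund decompositions and three constructions of principal cubes.

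Estimates of this kind for the operator $M_\Phi$ associated to a Young function were studied in \cite{B19}, \cite{BCP} and \cite{B22}. The last two papers deal with the class $\mathfrak{F}_r$, $r\geq 1$, of submultiplicative Young functions of lower type $r$ such that
\begin{equation}\label{eq: crecimiento}
\Phi(z)\leq C_0z^r(\log z)^\delta\quad\textrm{ for } z\geq z^*,
\end{equation}
with some $C_0>0$, $\delta\geq 0$ and $z^*\geq 1$. The main theorem of Berra's paper \cite{B22} (Theorem~1 in the arXiv version) asserts that, for $\Phi\in\mathfrak{F}_r$, $u\in A_1$ and $v^r\in A_\infty$,
\begin{equation}\label{eq: T}
uv^r\left(\left\{x\in \mathbb{R}^n: \frac{M_\Phi(fv)(x)}{M_\Phi v(x)}>t\right\}\right)\leq C\int_{\mathbb{R}^n}\Phi\left(\frac{|f|}{t}\right)uv^r.
\end{equation}
It is deduced there, following the scheme of \cite{LOP}, from the stronger assertion
\begin{equation}\label{eq: S}
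uv^r\left(\left\{x\in \mathbb{R}^n: \frac{M_\Phi(fv)(x)}{v(x)}>t\right\}\right)\leq C\int_{\mathbb{R}^n}\Phi\left(\frac{|f|}{t}\right)uv^r.
\end{equation}
Berra later reported an error in a H\"older estimate used in both \cite{BCP} and \cite{B22}. His corrigendum \cite{B24} keeps the principal cubes and proves \eqref{eq: T} and \eqref{eq: S} with the larger function
\begin{equation}\label{eq: corrigendum}
\Phi(z)\left(1+\log^+\Phi(z)\right)^{\delta/\varepsilon},\qquad 0<\varepsilon<\varepsilon_0,
\end{equation}
on the right-hand side, where $\varepsilon_0$ depends on the weights. To our knowledge, the validity of the original inequalities has remained undecided.

\medskip

In this paper we give a much shorter argument, which also decides this question. For $N>1$ we set
\[\Phi_N(z)=\begin{cases}\Phi(z) & \textrm{ if } 0\leq z\leq 1,\\ z^{-(N-1)r}\,\Phi(z^N) & \textrm{ if } z>1.\end{cases}\]
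In other words, if $\Phi(z)=z^r\phi(z)$, then $\Phi_N(z)=z^r\phi(z^N)$ for $z>1$. Our main result reads as follows.

\begin{teo}\label{teo: principal}
Let $r\geq 1$, $\Phi\in\mathfrak{F}_r$, $u\in A_1$ and $v^r\in A_\infty$. There is a number $N_0$, depending only on $v^r$, such that for each $N>N_0$ we have
\begin{equation}\label{eq: principal}
uv^r\left(\left\{x\in \mathbb{R}^n: \frac{M_\Phi(fv)(x)}{v(x)}>t\right\}\right)\leq C\int_{\mathbb{R}^n}\Phi_N\left(\frac{|f|}{t}\right)uv^r,
\end{equation}
with $C$ independent of the measurable function $f$ and of $t>0$. The same is true with $M_\Phi v$ in the denominator.
\end{teo}

For $\Phi(z)=z^r(1+\log^+z)^\delta$ we have $\Phi_N\leq N^\delta\Phi$, so \eqref{eq: T} and \eqref{eq: S} follow exactly as stated in \cite{B22}. In fact, Theorem~\ref{teo: principal} yields that statement for every $\Phi$ for which it is true.

\begin{teo}\label{teo: caracterizacion}
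Given $r\geq 1$ and $\Phi\in\mathfrak{F}_r$, the following are equivalent.
\begin{enumerate}[\rm(a)]
\item There is a constant $C$ such that $\Phi(z^2)\leq Cz^r\Phi(z)$ for every $z\geq 1$.
\item Inequality \eqref{eq: S} holds whenever $u\in A_1$ and $v^r\in A_\infty$.
\item Inequality \eqref{eq: T} holds whenever $u\in A_1$ and $v^r\in A_\infty$.
\item Inequality \eqref{eq: T} holds for $u=1$ and $v^r(x)=|x|^{-n/2}$.
\end{enumerate}
\end{teo}

\begin{propo}\label{propo: contraejemplo}
For each $r\geq 1$ there is a function $\Phi\in\mathfrak{F}_r$ that does not satisfy {\rm(a)}.
\end{propo}

Thus the main theorem of \cite{B22}, taken literally for all of $\mathfrak{F}_r$, is false. So is that of \cite{BCP}, since the weights in (d) belong to $A_1$.

\begin{obs}
Theorem~\ref{teo: principal} contains the known results.
\begin{itemize}
\item For every $\Phi\in\mathfrak{F}_r$ and $z>1$, the bounds \eqref{eq: tamano} below give
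\[\Phi_N(z)\leq Cz^r(1+\log z)^\delta\leq C\Phi(z)(1+\log^+\Phi(z))^\delta.\]
Hence we recover the theorem of \cite{B24} on the whole class, with \eqref{eq: corrigendum} for every $0<\varepsilon\leq 1$.
\item For $\Phi(z)=z$ we get a new proof of \eqref{eq: Sawyer} with $u\in A_1$ and $v\in A_\infty$. In this case Lemma~\ref{lema: puntual} is not needed and Lemma~\ref{lema: promedios} is trivial.
\end{itemize}
In addition, \eqref{eq: S} for $\Phi(z)=z(1+\log^+z)$ is the estimate that Ombrosi and Rivera-R\'ios \cite{OR} single out as the missing step towards the $L\log L$ mixed inequality for commutators.
\end{obs}

Let us describe the proof and its debts. As in \cite{Sawyer}, we split the space into the sets where $v^r\approx 2^k$. As in \cite{LOP}, we sort the relevant cubes by the ratio between $2^k$ and the average of $v^r$. The half $j\leq 0$ of Lemma~\ref{lema: nivel} is the decay lemma of \cite[Section~2]{LOP}. We use the decay for both signs of $j$, which removes the second Calder\'on-Zygmund decomposition. Each class of cubes is then summed by Lemma~\ref{lema: empaque}, where one integration over the level sets of $u$ replaces all the principal cubes. Summing classes of cubes by means of a Carleson property and a weak type bound is a technique of Domingo-Salazar, Lacey and Rey \cite{DLR}. Caldarelli and Rivera-R\'ios \cite{CR} applied it to mixed inequalities, under hypotheses that force $uv\in A_\infty$. Finally, as in \cite{BCP}, \cite{B22} and \cite{B24}, we control the logarithmic part of $\Phi$ with the reverse H\"older inequality, but we do so through the pointwise bound of Lemma~\ref{lema: puntual}. No result from these papers is used in the proofs.

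In \S~\ref{section: preliminares} we list the textbook facts that we need. Four lemmas are proved in \S~\ref{section: auxiliares}, and Theorem~\ref{teo: principal} is deduced from them in \S~\ref{section: principal}. Theorem~\ref{teo: caracterizacion} and Proposition~\ref{propo: contraejemplo} occupy \S~\ref{section: aplicaciones}.

\section{Preliminaries and definitions}\label{section: preliminares}

We write $A\lesssim B$ when $A\leq CB$, and $A\approx B$ when $A\lesssim B\lesssim A$. Constants may depend on $n$, $r$, $\Phi$, $N$ and the weights. Cubes are open, with sides parallel to the axes, and $3Q$ is the cube concentric with $Q$ having three times its side length. We use the Vitali lemma in its finite form: any finite family of cubes has a pairwise disjoint subfamily whose triples cover the union of the family.

A \emph{weight} is a locally integrable function which is positive almost everywhere. We put $w(E)=\int_Ew$ and $w_Q=w(Q)/|Q|$, and $\inf_Q$ stands for the essential infimum. A weight $w$ is in $A_1$ if $w_Q\leq C\inf_Qw$ for all cubes, and in $A_p$, $1<p<\infty$, if $w_Q\,((w^{1-p'})_Q)^{p-1}\leq C$ for all cubes. The union of these increasing classes is $A_\infty$.

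If $w\in A_\infty$, then $w$ is doubling, that is, $w(3Q)\lesssim w(Q)$, and there are $s>1$ and $\varepsilon>0$ such that
\begin{align}
(w^s)_Q&\lesssim (w_Q)^s,\label{eq: RH}\\
w(E)&\lesssim (|E|/|Q|)^\varepsilon\, w(Q)\label{eq: Ainf}
\end{align}
for every cube $Q$ and every measurable $E\subseteq Q$. By doubling and the Vitali lemma, the operator $M^wF(x)=\sup_{Q\ni x}w(Q)^{-1}\int_Q|F|w$ satisfies
\begin{equation}\label{eq: debil}
w(\{M^wF>\tau\})\lesssim \frac{1}{\tau}\int_{\mathbb{R}^n}|F|w,\qquad \tau>0.
\end{equation}
All this can be found in \cite[Chapter~7]{Grafakos}. Moreover, choosing $p>1$ with $w\in A_p$ and setting $\kappa=p'-1$, we have for every $\alpha>0$
\begin{equation}\label{eq: chico}
|\{x\in Q: w(x)\leq \alpha w_Q\}|\leq \int_Q\left(\frac{\alpha w_Q}{w}\right)^{\kappa}\lesssim \alpha^\kappa|Q|.
\end{equation}

A \emph{Young function} $\Phi$ is a convex increasing function on $[0,\infty)$ with $\Phi(0)=0$ which tends to infinity. Its averages and its maximal operator are
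\[\|g\|_{\Phi,Q}=\inf\left\{\lambda>0:\frac{1}{|Q|}\int_Q\Phi\left(\frac{|g|}{\lambda}\right)\leq 1\right\},\qquad M_\Phi g(x)=\sup_{Q\ni x}\|g\|_{\Phi,Q}.\]
Jensen's inequality gives $v_Q\lesssim\|v\|_{\Phi,Q}$ for any weight $v$, so by the Lebesgue differentiation theorem
\begin{equation}\label{eq: v menor}
v\lesssim M_\Phi v\quad\textrm{ almost everywhere.}
\end{equation}
Since $M_\Phi v$ may be infinite, the set in \eqref{eq: T} is understood as $\{M_\Phi(fv)>tM_\Phi v\}$.

The function $\Phi$ is \emph{submultiplicative} if $\Phi(yz)\lesssim\Phi(y)\Phi(z)$ for all $y,z\geq 0$, and it has \emph{lower type} $r$ if $\Phi(yz)\lesssim y^r\Phi(z)$ for $0\leq y\leq 1$ and $z\geq 0$. Let $\Phi\in\mathfrak{F}_r$. Submultiplicativity shows that $\Phi(1)>0$ and that $\Phi(bz)\leq C_b\Phi(z)$ for each $b>0$. The lower type and \eqref{eq: crecimiento} then give
\begin{equation}\label{eq: tamano}
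\Phi(z)\lesssim z^r(1+\log^+z)^\delta\ \textrm{ for } z\geq 0,\qquad z^r\lesssim\Phi(z)\ \textrm{ for } z\geq 1.
\end{equation}

\section{Auxiliary results}\label{section: auxiliares}

Throughout this section and the next, $\Phi\in\mathfrak{F}_r$, $u\in A_1$ and $w=v^r\in A_\infty$. We fix $s>1$ for which $w$ satisfies \eqref{eq: RH}, we put $N_0=s'=s/(s-1)$, and we fix $N>N_0$.

The first lemma says that the part of a cube where $w$ is far from its average has small $u$-measure.

\begin{lema}\label{lema: nivel}
There is $\theta>0$ such that, if $j,k\in\mathbb{Z}$ and $2^{k-j-1}<w_Q\leq 2^{k-j}$, then
\[u\left(\left\{x\in 3Q: 2^k<w(x)\leq 2^{k+1}\right\}\right)\lesssim 2^{-\theta|j|}u(Q).\]
\end{lema}

\begin{proof}
Call this set $S$. By doubling, $w_{3Q}\approx 2^{k-j}$, so $w\approx 2^jw_{3Q}$ on $S$. Chebyshev's inequality gives $|S|\lesssim 2^{-j}|3Q|$, and \eqref{eq: chico} gives $|S|\lesssim 2^{\kappa j}|3Q|$. Hence $|S|\lesssim 2^{-\min\{1,\kappa\}|j|}|3Q|$. Now apply \eqref{eq: Ainf} and the doubling property to $u$.
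\end{proof}

The next lemma does the work of the principal cubes.

\begin{lema}\label{lema: empaque}
Let $\mathcal{G}$ be a countable family of cubes such that, for each $m\in\mathbb{Z}$, its members with $2^{m-1}<w_Q\leq 2^m$ are pairwise disjoint. Let $F\geq 0$ and $\tau>0$, and suppose that $\int_QFw>\tau w(Q)$ for every $Q\in\mathcal{G}$. Then
\[\sum_{Q\in\mathcal{G}}w(Q)\inf_Qu\lesssim\frac{1}{\tau}\int_{\mathbb{R}^n}Fuw.\]
\end{lema}

\begin{proof}
By \eqref{eq: chico} there is $c>0$ such that $w>cw_Q$ on at least half of each cube $Q$. Given $\lambda>0$, let $\mathcal{G}_\lambda=\{Q\in\mathcal{G}:\inf_Qu>\lambda\}$ and let $\Omega_\lambda$ be the union of these cubes. Grouping them according to $m$ and summing a geometric series, we get
\begin{align*}
\sum_{Q\in\mathcal{G}_\lambda}w(Q)&\leq 2\sum_{Q\in\mathcal{G}_\lambda}w_Q\,|Q\cap\{w>cw_Q\}|\\
&\leq 2\sum_{m\in\mathbb{Z}}2^m\,|\Omega_\lambda\cap\{w>c2^{m-1}\}|\leq\frac{8}{c}\,w(\Omega_\lambda).
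\end{align*}
On each cube of $\mathcal{G}_\lambda$ we have $u>\lambda$ almost everywhere, so $M^w(F\mathcal{X}_{\{u>\lambda\}})>\tau$ on $\Omega_\lambda$. Therefore, by \eqref{eq: debil},
\[\sum_{Q\in\mathcal{G}_\lambda}w(Q)\lesssim\frac{1}{\tau}\int_{\{u>\lambda\}}Fw.\]
Integrating over $0<\lambda<\infty$ gives the conclusion.
\end{proof}

The Young function enters only through the following two lemmas.

\begin{lema}\label{lema: puntual}
For all $y,z\geq 0$ we have $\Phi(yz)\lesssim\Phi_N(y)z^r+z^{rs}$.
\end{lema}

\begin{proof}
Put $\mu=\max\{1,y\}^{N-1}$, so that $\Phi_N(y)=\mu^{-r}\Phi(\mu y)$. If $z\leq\mu$, the lower type gives
\[\Phi(yz)\lesssim (z/\mu)^r\Phi(\mu y)=\Phi_N(y)z^r.\]
If $z>\mu$, then $z>1$ and $yz\leq z^{N'}$, where $N'=N/(N-1)<s$. In this case \eqref{eq: tamano} gives $\Phi(yz)\leq\Phi(z^{N'})\lesssim z^{rs}$.
\end{proof}

\begin{lema}\label{lema: promedios}
There is $c>0$ such that, if $j\in\mathbb{Z}$ and $\|fv\|_{\Phi,Q}^r>2^jw_Q$, then
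\[\frac{1}{w(Q)}\int_Q\Phi_N(|f|)w>\tau_j:=\frac{c\,2^j}{(1+|j|)^\delta}.\]
\end{lema}

\begin{proof}
Let $\sigma$ be the left-hand side and $\lambda=(2^jw_Q)^{1/r}$. For any $K\geq 1$, submultiplicativity, \eqref{eq: tamano} and Lemma~\ref{lema: puntual} with $y=|f|$ and $z=v/(K\lambda)$ yield
\[\Phi\left(\frac{|f|v}{\lambda}\right)\lesssim K^r(1+\log K)^\delta\left[\Phi_N(|f|)\frac{w}{K^r2^jw_Q}+\left(\frac{w}{K^r2^jw_Q}\right)^s\right].\]
The average over $Q$ of the left-hand side exceeds $1$, because $\|fv\|_{\Phi,Q}>\lambda$. By \eqref{eq: RH} we obtain
\[1\lesssim(1+\log K)^\delta\left[2^{-j}\sigma+2^{-js}K^{-r(s-1)}\right].\]
Given $A\geq 1$, define $K$ by $K^{r(s-1)}=2^{(s+1)|j|+A}$. Then
\[1\leq C_1(|j|+A)^\delta\left[2^{-j}\sigma+2^{-(|j|+A)}\right],\]
with $C_1$ independent of $A$ and $j$. Fix $A$ so large that $C_1x^\delta2^{-x}<1/2$ for all $x\geq A$. It follows that $C_1(|j|+A)^\delta2^{-j}\sigma>1/2$, which proves the lemma.
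\end{proof}

\section{Proof of the main result}\label{section: principal}

\begin{proof}[Proof of Theorem~\ref{teo: principal}]
Replacing $f$ by $f/t$, we may take $t=1$. For $k\in\mathbb{Z}$ let
\[E_k=\left\{x: M_\Phi(fv)(x)>v(x),\ 2^k<w(x)\leq 2^{k+1}\right\}.\]
The left-hand side of \eqref{eq: principal} is at most $2\sum_k2^ku(E_k)$. By inner regularity it is enough to bound $\sum_k2^ku(H_k)$ for arbitrary compact sets $H_k\subseteq E_k$.

Every point of $H_k$ lies in a cube $Q$ with $\|fv\|_{\Phi,Q}^r>2^k$. Compactness and the Vitali lemma provide a finite disjoint family $\mathcal{Q}_k$ of such cubes whose triples cover $H_k$. We split it into the classes
\[\mathcal{Q}_{k,j}=\left\{Q\in\mathcal{Q}_k: 2^{k-j-1}<w_Q\leq 2^{k-j}\right\},\qquad j\in\mathbb{Z}.\]
For $Q\in\mathcal{Q}_{k,j}$, Lemma~\ref{lema: nivel} and the $A_1$ condition give
\[2^ku(H_k\cap 3Q)\lesssim 2^{j-\theta|j|}\,w_Q\,u(Q)\lesssim 2^{j-\theta|j|}\,w(Q)\inf_Qu.\]

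Now fix $j$ and let $\mathcal{G}^j=\bigcup_k\mathcal{Q}_{k,j}$. The members of $\mathcal{G}^j$ with $2^{m-1}<w_Q\leq 2^m$ are exactly those of $\mathcal{Q}_{m+j,j}$, so they are pairwise disjoint. Each $Q\in\mathcal{Q}_{k,j}$ satisfies $\|fv\|_{\Phi,Q}^r>2^k\geq 2^jw_Q$. By Lemma~\ref{lema: promedios}, we can thus apply Lemma~\ref{lema: empaque} to $\mathcal{G}^j$ with $F=\Phi_N(|f|)$ and $\tau=\tau_j$. Consequently,
\begin{align*}
\sum_{k\in\mathbb{Z}}2^ku(H_k)&\lesssim\sum_{j\in\mathbb{Z}}2^{j-\theta|j|}\sum_{Q\in\mathcal{G}^j}w(Q)\inf_Qu\\
&\lesssim\sum_{j\in\mathbb{Z}}2^{-\theta|j|}(1+|j|)^\delta\int_{\mathbb{R}^n}\Phi_N(|f|)uw.
\end{align*}
The series converges, and \eqref{eq: principal} is proved.

The version with $M_\Phi v$ follows from \eqref{eq: principal} and \eqref{eq: v menor}, since a constant $b\geq 1$ can be taken out of $\Phi_N$. Indeed, with $\mu=\max\{1,y\}^{N-1}$ we have $\Phi_N(by)\leq\mu^{-r}\Phi(b^N\mu y)\leq C_b\Phi_N(y)$.
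\end{proof}

\section{Applications: The exact range of the original inequality}\label{section: aplicaciones}

\begin{proof}[Proof of Theorem~\ref{teo: caracterizacion}]
Write $\Phi(z)=z^r\phi(z)$. Condition (a) says that $\phi(z^2)\leq C\phi(z)$ for $z\geq 1$. By iteration, $\Phi_N\lesssim\Phi$ when $N$ is a power of $2$, so (b) follows from Theorem~\ref{teo: principal}. By \eqref{eq: v menor}, (b) implies (c). Since $|x|^{-\beta}\in A_1$ for $0\leq\beta<n$, (c) implies (d).

Assume (d), and let $v(x)=|x|^{-n/(2r)}$ and $q=3r/2$. From \eqref{eq: tamano} we get $\Phi(z)\lesssim 1+z^q$, and by convexity this implies $\|v\|_{\Phi,Q}\lesssim((v^q)_Q)^{1/q}$. As $v^q=|x|^{-3n/4}\in A_1$, we conclude that $M_\Phi v\lesssim v$ almost everywhere. In particular, there is a constant $C_2$ with $M_\Phi v\leq C_2$ almost everywhere on $P=(1/2,1)^n$.

Let $z\geq 1$. If $\Phi(z^2)<1$, then $\Phi(z^2)\leq z^r\Phi(z)/\Phi(1)$ and there is nothing to prove. Otherwise take the cube $R=(0,\ell)^n\subseteq(0,1)^n$ with $|R|=1/\Phi(z^2)$, and the bounded function
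\[f=\frac{z^2}{v}\,\mathcal{X}_R.\]
Then $\int_{(0,1)^n}\Phi(fv)=1$, so $\|fv\|_{\Phi,(0,1)^n}=1$ and $M_\Phi(fv)\geq 1$ on $P$. Inequality \eqref{eq: T} with $t=1/(2C_2)$ gives
\[v^r(P)\lesssim\int_R\Phi(2C_2f)v^r\lesssim\int_R\Phi(f)v^r.\]
On $R$ we have $v^r\gtrsim|R|^{-1/2}=\Phi(z^2)^{1/2}\gtrsim z^r$, by \eqref{eq: tamano}. Thus $z/v\lesssim 1$ on $R$, and there
\[\Phi(f)\lesssim\Phi(z)\,\Phi(z/v)\lesssim\Phi(z)\,\frac{z^r}{v^r}.\]
It follows that $v^r(P)\lesssim z^r\Phi(z)|R|=z^r\Phi(z)/\Phi(z^2)$. Since $v^r(P)$ is a positive constant, this is (a).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propo: contraejemplo}]
For $y\geq 0$ define
\[h(y)=\sum_{k=1}^\infty k\min\left\{1,ye^{-k^2}\right\}.\]
If $m$ is the least positive integer with $y\leq e^{m^2}$, then $(m-1)^2\leq\log^+y$ and
\[h(y)\leq\sum_{k\leq m}k+\sum_{k>m}ke^{m^2-k^2}\leq\frac{m(m+1)}{2}+\sum_{k\geq 1}ke^{-k}\leq\log^+y+C.\]
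Each term of $h$ is nondecreasing and subadditive. Hence $\psi(z)=\exp(h(\log^+z))$ is nondecreasing and satisfies
\[\psi(yz)\leq\psi(y)\psi(z),\qquad 1\leq\psi(z)\lesssim 1+\log^+z.\]
Let $\Phi(z)=\int_0^zy^{r-1}\psi(y)\,dy$. This is a Young function, because the integrand is positive and nondecreasing. Also,
\[z^r\psi(z)\geq\Phi(z)\geq\left(\frac z2\right)^r\psi\left(\frac z2\right)\geq\frac{z^r\psi(z)}{2^r\psi(2)}.\]
Therefore $\Phi$ is submultiplicative, has lower type $r$ and satisfies \eqref{eq: crecimiento} with $\delta=1$. That is, $\Phi\in\mathfrak{F}_r$.

Finally, the $k$-th term of the series shows that $h(e^{k^2})-h(e^{k^2}/2)\geq k/2$. For $z_k=\exp(e^{k^2}/2)$ we then have
\[\frac{\Phi(z_k^2)}{z_k^r\,\Phi(z_k)}\approx\frac{\psi(z_k^2)}{\psi(z_k)}\geq e^{k/2},\]
which is unbounded in $k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B19} F. Berra, \emph{Mixed weak estimates of Sawyer type for generalized maximal operators}, Proc. Amer. Math. Soc. \textbf{147} (2019); arXiv:1808.04333.

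\bibitem{B22} F. Berra, \emph{From $A_1$ to $A_\infty$: new mixed inequalities for certain maximal operators}, Potential Anal. \textbf{57} (2022); arXiv:2006.03612.

\bibitem{B24} F. Berra, \emph{Corrigendum to ``From $A_1$ to $A_\infty$: new mixed inequalities for certain maximal operators''}, Potential Anal. \textbf{60} (2024), no.~4, 1595--1610; arXiv:2211.15329.

\bibitem{BCP} F. Berra, M. Carena and G. Pradolini, \emph{Improvements on Sawyer type estimates for generalized maximal functions}, Math. Nachr. \textbf{293} (2020); arXiv:1904.00835.

\bibitem{CR} M. Caldarelli and I. P. Rivera-R\'ios, \emph{A sparse approach to mixed weak type inequalities}, Math. Z. \textbf{296} (2020); arXiv:1812.08023.

\bibitem{CMP} D. Cruz-Uribe, J. M. Martell and C. P\'erez, \emph{Weighted weak-type inequalities and a conjecture of Sawyer}, Int. Math. Res. Not. (2005), no.~30, 1849--1871.

\bibitem{DLR} C. Domingo-Salazar, M. Lacey and G. Rey, \emph{Borderline weak-type estimates for singular integrals and square functions}, Bull. Lond. Math. Soc. \textbf{48} (2016), 63--73.

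\bibitem{Grafakos} L. Grafakos, \emph{Classical Fourier analysis}, third ed., Graduate Texts in Mathematics, vol. 249, Springer, New York, 2014.

\bibitem{LOP} K. Li, S. Ombrosi and C. P\'erez, \emph{Proof of an extension of E. Sawyer's conjecture about weighted mixed weak-type estimates}, Math. Ann. \textbf{374} (2019), 907--929; arXiv:1703.01530.

\bibitem{OR} S. Ombrosi and I. P. Rivera-R\'ios, \emph{Endpoint mixed weak type extrapolation}, arXiv:2301.10648.

\bibitem{Sawyer} E. Sawyer, \emph{A weighted weak type inequality for the maximal function}, Proc. Amer. Math. Soc. \textbf{93} (1985), 610--614.

\end{thebibliography}

\end{document}
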